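\documentclass[preprint,aps]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}
\title{One Dimensional Integrable t-J Models of\\
$1/r^2$ Hopping and Exchange on Anharmonic Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The supersymmetric $1/r^2$ t-J model is known to be integrable on the uniform ring and on the zeros of a Hermite polynomial. We prove that it is integrable on continuous families of lattices which have these two as limits. The sites may be any equilibrium of inverse-square particles on a line in a quartic potential, or on a ring in a potential with two harmonics. We construct a hierarchy of commuting constants of motion, for all fillings and any number of spin components, and prove their independence. Conversely, a natural four-site operator is conserved on no other lattices.
\end{abstract}
\maketitle

\section{Introduction}

Since Bethe's work on the Heisenberg chain \cite{bethe}, integrable models have supplied much of what is known with certainty about strongly interacting particles. Among those with long range forces, the oldest are the systems of Calogero and Sutherland \cite{cs}. Their lattice counterparts include the spin chain of Haldane and Shastry \cite{hs} and its doped version, the t-J model of Kuramoto and Yokoyama \cite{ky}.

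In these lattice models integrability depends on where the sites are placed. Using exchange operators, Fowler and Minahan \cite{fm} found invariants for spins on the uniform ring. Polychronakos \cite{poly} did so for spins at the equilibrium positions in a harmonic well, which are the zeros of a Hermite polynomial \cite{frahm}. Gruber and Wang \cite{gw} observed that these constructions survive doping, and so established the integrability of the t-J model on both lattices. The partition functions of the two models have since been found \cite{bm}. Equilibria in a Morse potential give a further solvable family \cite{fi}, and Chalykh \cite{chalykh} has proved the integrability of Inozemtsev's elliptic chain.

Classical inverse-square particles remain integrable in a much larger class of external fields \cite{ino83}. It has long been asked whether the lattice models built on their equilibria are integrable too \cite{inorev,mmz}. In this paper we show that they are. Section II defines the models, states the results and characterizes the lattices by a single conservation law. Section III constructs the full hierarchy.

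\section{1D t-J model on anharmonic lattices}

Take $L\ge3$ distinct sites $s_1,\dots,s_L$ on a line or on the unit circle. Let $J_{ab}$ be the inverse square of the distance, that is, $(s_a-s_b)^{-2}$ or $[2\sin((s_a-s_b)/2)]^{-2}$. The Hamiltonian is
\begin{equation}
H=P_G\sum_{a<b}J_{ab}\Big[-\sum_{\sigma=1}^N(c^\dagger_{a\sigma}c_{b\sigma}+c^\dagger_{b\sigma}c_{a\sigma})+P_{ab}-(1-n_a)(1-n_b)\Big]P_G ,
\end{equation}
where $P_G$ forbids multiple occupancy and $P_{ab}$ exchanges the spins on two occupied sites. The sites are to satisfy
\begin{equation}
\frac{\partial}{\partial s_a}\Big[\sum_{b(\ne a)}J_{ab}+V(s_a)\Big]=0,\qquad a=1,\dots,L,
\label{eq:sites}
\end{equation}
with
\begin{equation}
V(s)=\sum_{n=0}^4v_ns^n\quad\text{(line)},\qquad
V(s)=\sum_{n=-2}^2v_ne^{ins}\quad\text{(ring)} .
\label{eq:V}
\end{equation}
We call $V$ \emph{generic} if $v_4\ne0$ on the line, or $v_2v_{-2}\neq0$ on the ring.

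For real $V$, with $v_4>0$ on the line, the minimum of the classical energy is a real solution of Eq.~(\ref{eq:sites}), and $H$ is Hermitian. For $L\ge5$ the lattice determines $V$ up to a constant. Apart from rigid motions and scale, we thus have two free parameters on the line and three on the ring. The lattices of Ref.~\cite{gw} correspond to the single points $V=s^2/2$ and $V=0$. Our proofs hold for every solution of Eq.~(\ref{eq:sites}), including unstable and complex ones, so they also cover $1/\sinh^2$ couplings.

Lax pairs for spin chains of this kind were studied by Inozemtsev \cite{inorev} and recently by Matushko, Mostovskii and Zotov \cite{mmz}. The latter authors stress that a quantum Lax pair does not guarantee integrability, and they leave the proof open. They expect the chains to be limits of the elliptic $BC_L$ chain, to which Ref.~\cite{chalykh} applies. We do not know of a work that carries out this limit, and we proceed directly.

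Say that an operator has \emph{order} at most $n$ if it is a linear combination of graded permutations of the sites, each moving at most $n$ sites. The Hamiltonian has order 2. We shall prove the following.

\begin{enumerate}
\item[(A)] Let the sites be an equilibrium of a generic $V$. Then the operators $I_0,I_1,I_2,\dots$ of Eq.~(\ref{eq:Ir}) commute with $H$ and with one another, for every $N$ and every filling.
\item[(B)] $I_r$ has order at most $2r+2$. If $N\ge2$ and $L\ge6r+3$, it has a nonzero matrix element that reverses $2r+2$ spins, so $I_0,\dots,I_r$ are linearly independent. If moreover $r\geq1$ and $L$ exceeds a bound depending only on $r$, then $I_r$ is not a linear combination of products of $H,I_0,\dots,I_{r-1}$ whose orders add up to at most $2r+2$.
\item[(C)] Let $N\ge2$. On an arbitrary lattice, the operator $Q$ of Eq.~(\ref{eq:Q}) is conserved for some choice of its $L$ free constants if and only if the sites are an equilibrium of a potential (\ref{eq:V}), generic or not.
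\end{enumerate}
A weaker form of (A) and (B) for nongeneric potentials is given at the end of Sec.~III.

\subsection{The exchange operators}

The two geometries can be treated together. In a suitable coordinate $x$,
\begin{equation}
J_{ab}=\frac{\ell(x_a)\ell(x_b)}{(x_a-x_b)^2},\qquad \ell(x)=\alpha+\epsilon x .
\end{equation}
On the line take $\epsilon=0$ and $x=\alpha(s-s_0)$. On the ring take $\epsilon=i$ and $\ell(x)=ce^{is}$. In both cases $\ell(x_a)\neq0$. Up to a constant, every generic potential has the form
\begin{equation}
V=\tfrac18\varphi(x)^2-\tfrac12\theta x,\qquad \varphi=f/\ell,\qquad f(x)=x^2+\tau .
\label{eq:normal}
\end{equation}
Indeed, on the line $\alpha^2=8v_4$, and $s_0,\tau,\theta$ are then fixed in turn by $v_3,v_2,v_1$. On the ring $-\varphi=\ell-2\alpha+(\alpha^2-\tau)/\ell$, so $c$, $\alpha^2-\tau$, $\alpha$, $\theta$ are fixed in turn by $v_2,v_{-2},v_{-1},v_1$.

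We shall often use the function $\beta(z)=z-\epsilon\varphi(z)=(\alpha z-\epsilon\tau)/\ell(z)$. It obeys
\begin{align}
\ell(z')\varphi(z)-\ell(z)\varphi(z')&=(z-z')[\beta(z)+\beta(z')],\label{eq:b1}\\
\ell(z)[\beta(z)-\beta(z')]&=(z-z')[\alpha-\epsilon\beta(z')],\label{eq:b2}\\
(\alpha-\epsilon\beta)\varphi-\beta^2&=\tau .\label{eq:b3}
\end{align}

Following Ref.~\cite{gw}, regard the holes as bosons. An amplitude is then a function of the electron spins and of an ordering $(q_1,\dots,q_L)$ of the $L$ sites. If $M_{ij}$ exchanges $q_i$ and $q_j$, and $\ell_i=\ell(q_i)$, $q_{ij}=q_i-q_j$, then
\begin{equation}
H=-\sum_{i<j}\ell_i\ell_j\,q_{ij}^{-2}M_{ij}.
\end{equation}
Let ${\cal F}$ be the space of all functions of the ordering. An operator on ${\cal F}$ that commutes with every $M_{ij}$ is a linear combination of permutations of the sites. It therefore acts on the physical states for every $N$ and every filling, and we may work in ${\cal F}$.

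The operators $\pi_i=\sum_{j(\ne i)}q_{ij}^{-1}M_{ij}$ commute with each other \cite{poly}. On any lattice,
\begin{equation}
[H,q_i]=\ell_i\pi_i\ell_i,\qquad [H,\pi_i]=-\epsilon\,\pi_i\ell_i\pi_i+F(q_i),
\label{eq:eom}
\end{equation}
where $F(x_a)=-\partial_{x_a}\sum_{b}J_{ab}$. The first relation is immediate. For the second, consider $[H,\pi_1]+\epsilon\pi_1\ell_1\pi_1$. Its two-particle terms are $2\ell_1\ell_jq_{1j}^{-3}-\epsilon\ell_jq_{1j}^{-2}$, which sum to $F(q_1)$. The coefficient of the cycle $M_{12}M_{13}=M_{23}M_{12}=M_{13}M_{23}$ is
\[
\frac{\ell_2\ell_3}{q_{23}^2}\Big(\frac1{q_{12}}-\frac1{q_{13}}\Big)+\frac{\ell_1\ell_2}{q_{12}^2}\Big(\frac1{q_{13}}-\frac1{q_{23}}\Big)+\frac{\epsilon\ell_2}{q_{12}q_{23}}=0 ,
\]
and the other cycles follow by relabelling. Equation (\ref{eq:sites}) says that $F=dV/dx$ on the sites.

\subsection{The four-site constant of motion}

In this subsection the lattice is arbitrary. We take $\ell=1$ on the line, and $x=e^{is}$, $\ell=ix$ on the ring. Given any numbers $V_a=V(x_a)$, define
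\begin{equation}
Q=\sum_{i\ne j}M_{ij}\big[\varpi_i^2-2V(q_i)\big],\qquad \varpi_i=\tfrac12(\ell_i\pi_i+\pi_i\ell_i).
\label{eq:Q}
\end{equation}
Equation (\ref{eq:eom}) gives $[H,\varpi_i]=\ell_iF(q_i)$. Hence $[H,\varpi_i^2-2V(q_i)]=\sum_k\rho(q_i,q_k)M_{ik}$, where
\begin{equation}
\rho_{ab}=\rho(x_a,x_b)=\frac{(\ell_a+\ell_b)(\ell_aF_a+\ell_bF_b)}{2(x_a-x_b)}-2J_{ab}(V_a-V_b)
\end{equation}
is antisymmetric. Since $H$ commutes with $M_{ij}$,
\[
[H,Q]=\sum_{i,j,k\ \rm distinct}\rho(q_j,q_k)M_{ij}M_{ik}.
\]
Each cycle occurs three times in this sum. Thus the sites $a,b,c$ contribute $\rho_{ab}+\rho_{bc}+\rho_{ca}$ times the difference of their two cyclic permutations. For spin $1/2$ at half filling these differences are proportional to ${\bf S}_a\cdot({\bf S}_b\times{\bf S}_c)$ and are linearly independent. So $Q$ is conserved exactly when
\begin{equation}
\rho_{ab}=\chi_a-\chi_b
\label{eq:chi}
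\end{equation}
for some numbers $\chi_a$. This condition is linear in $(V_a,F_a,\chi_a)$.

Let $V=x^n$ and $F=dV/dx$. On the line Eq.~(\ref{eq:chi}) holds with $\chi=0,0,0,x,2x^2$ for $n=0,\dots,4$. On the ring it holds with $\chi=0,-x^{\pm1}/2,-x^{\pm2}$ for $n=0,\pm1,\pm2$. This proves the ``if'' part of (C).

Conversely, take any solution of Eq.~(\ref{eq:chi}). By Hermite interpolation we can subtract one of the solutions just found so that $V_1=F_1=V_2=F_2=V_3=0$. Shifting $\chi$ gives $\chi_1=0$, and then $\chi_2=0$. Consider the polynomials
\[
\Pi_a(x)=\tfrac12[\ell_a+\ell(x)](x_a-x)\ell_aF_a-2\ell_a\ell(x)V_a-\chi_a(x_a-x)^2 ,
\]
of degree at most two. If $V_b=F_b=\chi_b=0$ with $b\neq a$, Eq.~(\ref{eq:chi}) says that $\Pi_a(x_b)=0$. If $\Pi_a$ vanishes identically, expansion about $x_a$ gives $V_a=F_a=\chi_a=0$. Now $\Pi_3$ vanishes at $x_1,x_2,x_3$, hence identically. Every $\Pi_a$ with $a>3$ then has the same three zeros. Nothing is left after the subtraction, so $F$ is the derivative of a potential (\ref{eq:V}) on all sites. This completes the proof of (C).

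\section{The integrability}

From now on the sites are an equilibrium of the potential (\ref{eq:normal}). We attach an auxiliary spin $1/2$ and a spectral parameter $z_i$ to each particle, and construct $L$ commuting operators on the enlarged space. We then send all $z_i$ to infinity, which decouples the auxiliary spins.

Three ideas are borrowed. Our $2\times2$ matrices are operator versions of the Lax matrices of the second and third Painlev\'e equations \cite{jm}, whose link to inverse-square particles is described in Ref.~\cite{bcr}. The commuting operators are confluent analogues of those of Etingof, Gan and Oblomkov \cite{ego}. Removing poles in the spectral parameters by means of Calogero--Moser invariants is the method of Refs.~\cite{efmv,chalykh} for elliptic Dunkl operators.

\subsection{The auxiliary spins}

Put $y_i=\pi_i+\gamma(q_i)$ with $\gamma=-f/(2\ell^2)$. Then
\begin{equation}
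[y_i,y_j]=0,\qquad [y_i,q_j]=M_{ij}\quad(i\ne j),\qquad [q_i,y_i]=\sum_{j(\ne i)}M_{ij}.
\label{eq:cher}
\end{equation}
The first relation holds because $[\pi_i,\gamma(q_j)]$ is symmetric in $i$ and $j$. By Eq.~(\ref{eq:b1}), $[H,\gamma(q_i)]=-\frac12\{\pi_i,\beta(q_i)\}$. Also $dV/dx=-\epsilon\ell\gamma^2-x\gamma-\theta/2$. Writing $\delta=2[H,\,\cdot\,]$ and dropping the particle label, we turn Eq.~(\ref{eq:eom}) into
\begin{equation}
\delta q=2\ell y\ell+q^2+\tau,\qquad \delta y=-2\epsilon\,y\ell y-qy-yq-\theta .
\label{eq:eom2}
\end{equation}
This is the only place in the construction where the equilibrium condition enters.

We now work in ${\cal F}\otimes(\mathbb C^2)^{\otimes L}$. A matrix with label $i$ acts on the $i$th auxiliary spin. Let ${\cal P}_{ij}$ exchange two auxiliary spins, and let $S_{ij}=M_{ij}{\cal P}_{ij}$. Define
\begin{equation}
m_i=\begin{pmatrix}0&\epsilon\\0&1\end{pmatrix},\quad
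B_i=\begin{pmatrix}0&-1\\y_i&0\end{pmatrix},\quad
C_i=\begin{pmatrix}w_i&q_i\\g_i&d_i\end{pmatrix},\quad E_i=m_i+\epsilon B_i,
\end{equation}
where
\begin{equation}
w_i=\ell_iy_i,\quad d_i=-y_i\ell_i,\quad g_i=y_iq_i+\theta+K_i,\quad K_i=\sum_{j(\ne i)}M_{ij}m_j .
\end{equation}
The matrix $m_i$ is idempotent. For $i\ne j$ it commutes with $m_j,B_j,C_j$, and $[B_i,B_j]=0$. We claim that
\begin{align}
[C_i,B_j]&=-S_{ij}(E_i-E_j),\label{eq:CB}\\
[C_i,C_j]&=S_{ij}(W_i-W_j),\qquad W=\alpha B-\epsilon C.\label{eq:CC}
\end{align}

Take $i=1$, $j=2$, write $M=M_{12}$, and let $e_{\mu\nu}$ be the matrix units. By Eq.~(\ref{eq:cher}), both sides of Eq.~(\ref{eq:CB}) equal
\[
M\big[(\epsilon y_2e_{22}-\epsilon y_1e_{11}-e_{12})\otimes e_{21}+e_{21}\otimes(\epsilon y_2e_{11}-\epsilon y_1e_{22}+e_{12})\big].
\]
For Eq.~(\ref{eq:CC}), let a hat denote omission of the term containing $M_{12}$ from $K_1$ and $K_2$. Then
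\begin{align}
[C_1,C_2]={}&[\hat C_1\otimes1,1\otimes\hat C_2]
+M\,e_{21}\otimes(m\hat C_2-\hat C_1m)\nonumber\\
&+M(\hat C_2m-m\hat C_1)\otimes e_{21}+[e_{21}\otimes m,\,m\otimes e_{21}].
\label{eq:split}
\end{align}
The last commutator equals $-\epsilon{\cal P}_{12}(e_{21}\otimes m-m\otimes e_{21})$, which is what the omitted terms contribute to the right side of Eq.~(\ref{eq:CC}). In the rest of that side, the coefficient of $M\,e_{\mu\nu}\otimes e_{\kappa\lambda}$ is
\begin{equation}
\delta_{\mu\lambda}(\hat W_1)_{\kappa\nu}-\delta_{\nu\kappa}(\hat W_2)_{\mu\lambda},\qquad
\hat W=\begin{pmatrix}-\epsilon w&-\ell\\ \alpha y-\epsilon\hat g&-\epsilon d\end{pmatrix}.
\label{eq:rhs}
\end{equation}
The same coefficients in Eq.~(\ref{eq:split}), always with $M$ on the left, are as follows.
\[
\begin{array}{c|c|c}
\mu\nu,\kappa\lambda&\text{first term}&\text{second and third terms}\\ \hline
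11,11&\epsilon(w_2-w_1)&0\\
22,22&\epsilon(d_2-d_1)&0\\
11,22&0&0\\
12,12&0&0\\
11,12&\ell_2&0\\
22,12&-\ell_1&0\\
21,12&q_1&\epsilon d_2-\epsilon w_1-q_1\\
11,21&\alpha y_1&-\epsilon\hat g_1\\
22,21&\epsilon y_2q_2+d_1&\epsilon\hat g_2+d_2-d_1\\
21,21&\hat g_1-\hat g_2&\hat g_2-\hat g_1
\end{array}
\]
The last row uses $m_k^2=m_k$ and $[M_{1k},M_{2k}]=M(M_{1k}-M_{2k})$. Each row sums to the value (\ref{eq:rhs}). The other six components follow by conjugation with $S_{12}$.

Now introduce
\begin{equation}
\Lambda_i(z)=C_i+\beta(z)B_i-\varphi(z)m_i,\qquad
G_i=\frac{\Lambda_i(z_i)}{\ell(z_i)}-\sum_{j(\ne i)}\frac{S_{ij}}{z_i-z_j}.
\end{equation}
Since $\Lambda=C+zB-\varphi E$, Eq.~(\ref{eq:b1}) gives
\[
\frac{\ell(z')\Lambda(z)-\ell(z)\Lambda(z')}{z-z'}=W-[\beta(z)+\beta(z')]E .
\]
Together with Eqs.~(\ref{eq:CB}) and (\ref{eq:CC}), this shows that
\[
\Big[\frac{\Lambda_i(z)}{\ell(z)},\frac{\Lambda_j(z')}{\ell(z')}\Big]
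=\Big[\frac{S_{ij}}{z-z'},\ \frac{\Lambda_i(z)}{\ell(z)}+\frac{\Lambda_j(z')}{\ell(z')}\Big].
\]
The Gaudin sums $\sum_jS_{ij}/(z_i-z_j)$ commute with each other \cite{gaudin}, and $\Lambda_i$ commutes with $S_{jk}$ for $j,k\ne i$. We conclude that
\begin{equation}
[G_i,G_j]=0 .
\end{equation}

\subsection{The equation of motion}

Let ${\cal H}=2H+\sum_jq_jm_j$, which commutes with every $S_{ij}$ and $m_i$. From Eq.~(\ref{eq:cher}), again dropping the label $i$,
\begin{align*}
[{\cal H},B]&=\begin{pmatrix}\epsilon qy&q\\ \delta y-K+qy&-\epsilon yq\end{pmatrix},\\
[{\cal H},C]&=\begin{pmatrix}\delta w-\ell K&\delta q\\ \delta g-qK&\delta d+K\ell\end{pmatrix}
+\begin{pmatrix}\epsilon qg&\epsilon qd-\epsilon wq-q^2\\ qg&qd-\epsilon gq-dq\end{pmatrix}.
\end{align*}
Equation (\ref{eq:eom2}) gives
\begin{gather*}
\delta w=\epsilon f(q)y-\ell(qy+yq+\theta),\qquad
\delta d=(qy+yq+\theta)\ell-\epsilon yf(q),\\
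\delta g=2\alpha y\ell y-qyq-\theta q+\tau y .
\end{gather*}
Substituting, we find $[{\cal H},B]=[C,E]$ and
\[
[{\cal H},C]=\begin{pmatrix}\epsilon\tau y-\alpha(g+qy)&\alpha(w-d)+\tau\\ 2\alpha y\ell y+\tau y&\alpha(g+yq)-\epsilon\tau y\end{pmatrix}
=\alpha[B,C]+\tau[m,B].
\]
By Eq.~(\ref{eq:b3}), these two relations combine into
\begin{equation}
[{\cal H},\Lambda_i(z_i)]=[A_i,\Lambda_i(z_i)],\qquad A_i=\alpha B_i-\beta(z_i)E_i .
\end{equation}
For $j\ne i$ we also have
\begin{align*}
[A_j,\Lambda_i(z_i)]&=[\alpha-\epsilon\beta(z_j)]\,S_{ij}(E_i-E_j),\\
[A_i+A_j,S_{ij}]&=[\beta(z_i)-\beta(z_j)]\,S_{ij}(E_i-E_j).
\end{align*}
These two contributions to $[\sum_jA_j,G_i]$ cancel by Eq.~(\ref{eq:b2}). Therefore
\begin{equation}
\Big[{\cal H}-\sum_jA_j,\ G_i\Big]=0 .
\label{eq:cons}
\end{equation}

\subsection{The constants of motion}

To approach infinite spectral parameters, set
\[
u_i=1/z_i,\qquad p_i=\alpha u_i+\epsilon,\qquad \bar p_i=\alpha-\epsilon\tau u_i,\qquad
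R_i=\sum_{j(\ne i)}\frac{u_jS_{ij}}{u_j-u_i}.
\]
Two functions of $G_i$ have no pole at $u_i=0$. The first is
\begin{equation}
T_i=-p_i^2G_i=(1+\tau u_i^2)m_i-u_i(p_iC_i+\bar p_iB_i)+u_ip_i^2R_i .
\label{eq:T}
\end{equation}
The second is $h_i=\ell(z_i)^2G_i^2+f(z_i)G_i+\theta z_i$. To compute it, put $\Theta_i=-\theta+\sum_{j(\ne i)}M_{ij}(1-m_i-m_j)$. Matrix multiplication and the last of Eqs.~(\ref{eq:cher}) give
\[
B^2=-y,\quad \{m,B\}=B+\epsilon y,\quad \{B,C\}=\Theta,\quad C-\{m,C\}=\alpha y+\epsilon\Theta .
\]
With Eq.~(\ref{eq:b3}), these imply $\Lambda(\Lambda+\varphi)=C^2+\tau y+z\Theta$. Since $m$ is a projection of rank one on $\mathbb C^2$, we also have $\{m_i,S_{ij}\}-S_{ij}=-M_{ij}(1-m_i-m_j)$. When $\ell(z_i)G_i=\Lambda_i-p_iR_i$ is inserted into $h_i$, the terms that grow with $z_i$ cancel, leaving
\begin{equation}
h_i=(C_i-p_iR_i)^2+\tau y_i-\bar p_i\{B_i,R_i\}
+\sum_{j(\ne i)}\frac{1+\tau u_iu_j}{u_i-u_j}M_{ij}(1-m_i-m_j).
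\label{eq:h}
\end{equation}

It remains to remove the poles at $u_i=u_j$. Introduce $L\times L$ matrices with commuting entries: $Z={\rm diag}(z_i)$, $U=Z^{-1}$, and $\Gamma$ with $\Gamma_{ii}=G_i$ and $\Gamma_{ij}=1/(z_i-z_j)$ for $i\neq j$. Let
\begin{equation}
Y=Z\Gamma\big[(\alpha U+\epsilon)^2\Gamma+1\big]Z+\theta Z+\tau\Gamma .
\end{equation}
Its entries are
\begin{align}
Y_{ii}&=h_i-\sum_{k(\ne i)}\frac{p_k^2u_k^2}{(u_k-u_i)^2},\nonumber\\
Y_{ij}&=\frac{1+\tau u_iu_j-T_i-T_j}{u_j-u_i}-\sum_{k(\ne i,j)}\frac{p_k^2u_k^2}{(u_k-u_i)(u_k-u_j)}\qquad(i\neq j).
\label{eq:Y}
\end{align}
We claim that \emph{the trace of any product of the matrices $U$ and $Y$ is a polynomial in $u_1,\dots,u_L$.}

By Eqs.~(\ref{eq:T}), (\ref{eq:h}) and (\ref{eq:Y}), poles can occur only at $u_i=u_j$. It suffices to examine a general point with $z_1=z_2$. Let $Z'$ and $\Gamma'$ be the $2\times2$ blocks with indices $1,2$, and let $v=(1,1)^T$. The parts of $\Gamma$ joining this block to an index $k>2$ are $(Z'-z_k)^{-1}v$ and $v^T(z_k-Z')^{-1}$, and all other entries outside the block are regular. Moreover $vv^T=1+[Z',\Gamma']$. The trace is therefore a polynomial, with regular coefficients, in traces of products of $Z'$ and $\Gamma'$. By the Cayley--Hamilton theorem these reduce to ${\rm tr}\,Z'$, $\det Z'$ and
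\[
G_1+G_2,\qquad z_1G_1+z_2G_2,\qquad G_1G_2+(z_1-z_2)^{-2}.
\]
Write $G_{1,2}=\mp S_{12}/(z_1-z_2)+\tilde G_{1,2}$ with $\tilde G_{1,2}$ regular. The first two expressions are regular. The third equals $(\tilde G_1S_{12}-S_{12}\tilde G_2)/(z_1-z_2)+\tilde G_1\tilde G_2$, and its numerator vanishes at $z_1=z_2$. This proves the claim.

The traces commute with each other. They also commute with $\sum_jT_j$ and, by Eq.~(\ref{eq:cons}), with ${\cal H}-\sum_j[A_j+\beta(z_j)T_j]$. Both of these operators are regular at $u=0$. The first tends to $\sum_jm_j$, because the poles of the $R_j$ cancel in pairs. The second tends to ${\cal H}$. Indeed,
\[
A+\beta T=\tau u^2\beta\,m+(\alpha-\epsilon\beta-u\beta\bar p)B-u\bar p\,C+up\bar p\,R .
\]
The first three coefficients vanish at $u=0$, both for $\epsilon=0$, where $\beta=1/u$, and for $\epsilon\ne0$, where $\beta\to\alpha/\epsilon$. The last term, summed over the particles, is a polynomial without constant term.

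At $u=0$ the traces therefore commute with ${\cal H}$ and preserve the kernel of $\sum_jm_j$. This kernel consists of the states in which every auxiliary spin equals $(1,0)^T$. It is a copy of ${\cal F}$, on which ${\cal H}=2H$ and $S_{ij}=M_{ij}$. We define
\begin{equation}
I_r={\rm tr}\,(UY^{r+1})\Big|_{u=0},\qquad r=0,1,2,\dots,
\label{eq:Ir}
\end{equation}
restricted to this kernel. Conjugating a trace by $S_{ij}$ only interchanges $u_i$ and $u_j$, so $I_r$ commutes with every $M_{ij}$ and acts on the physical states. Finally,
\begin{equation}
[I_r,I_{r'}]=0,\qquad [H,I_r]=0,
\end{equation}
which is (A). The first member is $I_0=\sum_{i<j}M_{ij}$.

\subsection{The independence of the invariants}

Expand ${\rm tr}\,(UY^{r+1})$ into terms homogeneous in $u$, and replace each $y$ by $\pi+\gamma$. Since the trace is a polynomial, $I_r$ is the sum of the terms of degree zero. These may be evaluated at any fixed distinct $u_i$, taking the expectation value in the auxiliary state above.

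We count summations over particle labels. Each $\pi$, $K$, $R$ and explicit sum contributes one, and so does the column index of an off-diagonal entry of $Y$. A term of degree $D$ in $T_i$ has at most $D$ summations. By Eqs.~(\ref{eq:h}) and (\ref{eq:Y}), a term of degree $D$ in an entry of $Y$ has at most $D+2$. The degrees of the $r+1$ entries add up to $-1$. Including the initial index, a term of $I_r$ thus involves at most
\[
n=2r+2
\]
particles. So $I_r$ has order at most $n$.

A term with exactly $n$ particles contains no off-diagonal entry, since the last column index would be fixed by the trace. It contains neither $\gamma$ nor the scalar sum in $Y_{ii}$, for which the bound $D+2$ is not attained. It therefore comes from $\sum_iu_ih_i^{r+1}$. Each of its summations exchanges particle $i$ with a new particle, and the resulting permutation is an $n$-cycle. At least one factor has degree $-1$ and so contains neither $q$ nor $y$. Each other factor contains at most two $q$'s and two $\pi$'s, and different $\pi$'s give denominators $x_a-x_b$ for different pairs of sites.

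Consider the half-filled sector with two spin components. Let $\Phi_r$ be the matrix element of $I_r$ that reverses $r+1$ up spins and $r+1$ down spins. Only the $n$-cycles that alternate between up and down sites contribute, so $\Phi_r$ is a rational function of these $n$ positions alone. If $\Delta$ is their Vandermonde product, the preceding paragraph shows that $\Delta\Phi_r$ is a polynomial of degree at most $2r+n-1$ in each position.

To see that $\Phi_r$ is not the zero function, put $x_a=x_0+\eta\xi_a$ with $\ell(x_0)\ne0$, and let $\eta\to0$. The dominant terms have $2r$ factors $\pi$. In them one factor $h_i$ supplies $\sum_jM_{ij}/(u_i-u_j)$, and each of the others supplies the leading part of $C_i^2$, which is the scalar matrix $\ell(x_0)^2\pi_i^2$. Combining the terms $(i,j)$ and $(j,i)$ gives
\begin{equation}
\ell(x_0)^{2r}\sum_{i<j}\sum_{t=0}^r\pi_i^{2t}\pi_j^{2r-2t}M_{ij}.
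\end{equation}
For $r=1$ this is also the leading part of $Q$.

Here particles $i$ and $j$ walk along two disjoint paths of even length, each step weighted by the inverse difference of its end points. The factor $M_{ij}$ closes the two paths into one cycle. Let $D_1,\dots,D_n$ be the successive differences of the $\xi$'s along a given cycle. That cycle arises once for each pair of closing edges with indices of opposite parity. Its coefficient is therefore $[\ell(x_0)/\eta]^{2r}(D_1+D_3+\cdots)(D_2+D_4+\cdots)/(D_1\cdots D_n)$. Summing over the alternating cycles,
\begin{equation}
\Phi_r=\pm\Big[\frac{\ell(x_0)}{\eta}\Big]^{2r}\Big(\sum\xi_\uparrow-\sum\xi_\downarrow\Big)^2\sum_{\rm cycles}\ \prod_{\rm edges}\frac1{\xi_\uparrow-\xi_\downarrow}+O(\eta^{1-2r}).
\label{eq:lead}
\end{equation}
Every term of the sum is positive when all $\xi_\uparrow$ exceed all $\xi_\downarrow$.

Thus $\Delta^2\Phi_r$ is a nonzero polynomial of degree at most $6r+2$ in each variable, and it vanishes whenever two variables coincide. If $L\ge6r+3$ it cannot vanish on all $n$-tuples of lattice sites. Hence $\Phi_r\ne0$ for some $n$ distinct sites. No operator of lower order has such a matrix element, which proves the linear independence.

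Suppose next that $r\ge1$ and that $I_r$ is a combination of products of $H,I_0,\dots,I_{r-1}$ of total order at most $n$. Only products of total order $n$ can reverse $n$ spins. Their matrix element is a sum, over the ways of distributing these spins among the factors, of products of the corresponding $\Phi$'s, with $\pm J_{ab}$ for a factor $H$. All these functions become polynomials of bounded degree when multiplied by $\Delta^2$. For $L$ above a bound depending only on $r$, the argument just given turns the assumed relation into an identity of rational functions.

As $\eta\to0$, a product with $k$ factors other than $H$ is $O(\eta^{2k-n})$. The power $H^{r+1}$ is then more singular than every other term, so it is absent. At order $\eta^{2-n}$, the leading part of $\Phi_r$ must be a combination of the leading parts of $H^jI_{r-j}$ with $1\le j\le r$. Take the largest $j$ that occurs. Its term has simultaneous double poles in $j$ disjoint pairs of variables, with coefficient proportional to the leading part of $\Phi_{r-j}$. No other term has such poles, because the functions (\ref{eq:lead}) have only simple poles. This contradiction completes the proof of (B).

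Finally, let $V$ be a nongeneric potential (\ref{eq:V}), and let the lattice be an isolated solution of the complexified Eq.~(\ref{eq:sites}). Isolated zeros of holomorphic maps persist under perturbation, so the lattice is a limit of equilibria of generic potentials. For these, with $N\ge 2$ and $L$ large, the operators $H^jI_0^k$ $(j+k\le r+1)$ and $I_1,\dots,I_r$ are linearly independent. This follows from (B), since at fixed $j+k$ the products $H^jI_0^k$ scale with different powers of $\eta$. A subsequence of their spans converges to a space of the same dimension. The limit consists of commuting operators of order at most $2r+2$ and contains all these $H^jI_0^k$. The limiting model therefore has at least $r$ further linearly independent commuting invariants of order at most $2r+2$.

\section{Concluding Remarks}

The two integrable t-J models of Gruber and Wang are limiting members of Hermitian families with two parameters on the line and three on the ring. Double wells and anisotropically trapped rings are included. For every generic member, Eq.~(\ref{eq:Ir}) gives commuting invariants of increasing order, and the number of linearly independent ones grows at least linearly with $L$. At half filling this proves the integrability of the corresponding isotropic spin chains.

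Some questions remain open. For nongeneric potentials, such as a ring in a uniform field, $Q$ is explicit but the higher invariants were obtained only as limits. Statement (C) concerns invariants of the form (\ref{eq:Q}) and does not exclude integrability of another kind on other lattices. We have not shown that the traces of products of $U$ and $Y$ separate all multiplets, nor have we found the wavefunctions and the spectrum. Since the $G_i$ are of Gaudin type, a Bethe ansatz for them is a natural next step.

\end{document}
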